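\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Bounded Complexity Growth]{On the Number of Ergodic and Generic Measures for Shifts with Bounded Complexity Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ONE}{\mathbf{1}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem*{nnthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assume}[lem]{Assumption}

\begin{document}

\begin{abstract}
Damron and Fickenscher proved that a minimal shift whose complexity is $p(n)=Kn+C$ for all large $n$, with $K\geq 4$, has at most $K-2$ ergodic measures. We show that either of the inequalities $p(n)\leq Kn+C$ and $p(n+1)-p(n)\leq K$ is enough, and that it suffices to have one or the other at each $n$ in a syndetic set. The bound holds for all transitive shifts and counts all generic measures. In this form it is attained, the constant $C$ cannot be replaced by any function tending to infinity, and the syndetic set cannot be replaced by any non-syndetic set. We also find, for every infinite set $S$, the largest number of ergodic measures of a minimal shift of linear complexity with $p(n+1)-p(n)\leq K$ on $S$.
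\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Results}

Let $\AAA$ be a finite alphabet, let $\NN=\{1,2,\dots\}$, and let $T$ be the left shift on the compact space $\AAA^\NN$. By a \emph{shift} we mean a non-empty closed set $\Omega\subseteq\AAA^\NN$ with $T\Omega\subseteq\Omega$. Its \emph{language} $\LLL$ consists of the finite words that appear in its points, and $\LLL(n)$ denotes those of length $n$. The \emph{complexity} of $\Omega$ and its \emph{growth} are
$$ p(n)=\#\LLL(n) \quad\mbox{and}\quad s(n)=p(n+1)-p(n). $$
The shift is \emph{transitive} if for all $u,v\in\LLL$ there is a word $w$ with $uwv\in\LLL$. This is so when $\Omega$ is \emph{minimal}, that is, when all of its orbits are dense.

Write $\EEE(\Omega)$ for the set of ergodic probability measures on $\Omega$. A probability measure $\mu$ is \emph{generic} if there is a point $x\in\Omega$, called a generic point for $\mu$, such that
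$$ \frac1n\sum_{j=0}^{n-1}f(T^jx)\longrightarrow\int f\,d\mu $$
for every continuous $f$. The set $\GGG(\Omega)$ of generic measures contains $\EEE(\Omega)$ by the ergodic theorem, and it may be strictly larger. The following is known about the sizes of these sets.

\begin{nnthm}
Let $K\geq3$ be an integer.
\begin{enumerate}
\item \emph{(Boshernitzan \cite{Bos}; Cyr and Kra \cite{CK} for generic measures.)} If $\Omega$ is minimal and $\limsup p(n)/n<K$, then $\#\EEE(\Omega)\leq\#\GGG(\Omega)\leq K-2$.
\item \emph{(Cyr and Kra \cite{CK}.)} There is a minimal $\Omega$ with $\liminf p(n)/n=K-1$, $\limsup p(n)/n=K$ and $\#\EEE(\Omega)=K-1$.
\item \emph{(Damron and Fickenscher \cite{DF1}.)} If $\Omega$ is minimal, $K\geq4$ and $p(n)=Kn+C$ for all large $n$, then $\#\EEE(\Omega)\leq K-2$.
\end{enumerate}
\end{nnthm}

These results were motivated by exchanges of $d$ intervals, whose codings satisfy $p(n)\leq(d-1)n+1$. Keane's example \cite{Kea} on four intervals shows that (iii) fails for $K=3$. Damron and Fickenscher later obtained the bound $(K+1)/2$ under the more restrictive \emph{regular bispecial condition} \cite{DF2}. In another direction, Dykstra, Ormes and Pavlov \cite[Theorem 1.2]{DOP} proved that $p(n)-(j+1)n$ is unbounded above for the orbit closure of a recurrent point with $j\geq2$ minimal subsystems. This limits the number of minimal subsystems, but not the number of measures on any one of them.

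By (ii) and (iii), the bound $K-2$ sometimes holds and sometimes fails at the critical slope $K$. The proof of (iii) relies on $s(n)$ being exactly constant, so that each special word that is created is balanced at the same length by one that is destroyed. Our aim is to find what the bound really requires. A set of integers $n_1<n_2<\cdots$ is \emph{syndetic} if it is infinite and its gaps $n_{j+1}-n_j$ are bounded.

\begin{thm}\label{ThmMain}
Let $\Omega$ be a transitive shift, $K\geq4$ an integer and $C$ a constant. If the set
\begin{equation}\label{EqSet}
S(K,C)=\{n\in\NN:\ p(n+1)-p(n)\leq K\ \mbox{ or }\ p(n)\leq Kn+C\}
\end{equation}
is syndetic, then $\#\GGG(\Omega)\leq K-2$.
\end{thm}

In particular, the single inequality $p(n)\leq Kn+C$ suffices. For $K\geq4$ this special case already contains both (i) and (iii). A version for shifts with no recurrence at all is given in Theorem \ref{ThmGeneral}. The next result shows that the bound, the syndeticity and the constant error term in Theorem \ref{ThmMain} are each optimal, even for ergodic measures on minimal shifts.

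\begin{thm}\label{ThmSharp}
Let $K\geq4$.
\begin{enumerate}
\item There is a minimal shift with $K-2$ ergodic measures such that $s(n)\leq K$ and $p(n)\leq Kn$ for all $n\in\NN$.
\item If $S\subseteq\NN$ is not syndetic, there is a minimal shift with $K-1$ ergodic measures such that $s(n)=K$ for all $n\geq 3$ in $S$, and $|s(n)-K|\leq1$ for all $n\in\NN$.
\item If $f(n)\to\infty$, there is a minimal shift with $K-1$ ergodic measures such that $|p(n)-Kn|\leq f(n)$ for all large $n$.
\end{enumerate}
\end{thm}

We can also say exactly what a bound on the growth along an arbitrary set of lengths implies. For $S=\{n_1<n_2<\cdots\}\subseteq\NN$, let $M(K,S)$ be the largest number of ergodic measures of a minimal shift with $p(n)=O(n)$ and $s(n)\leq K$ for all $n\in S$.

\begin{thm}\label{ThmTri}
For every $K\geq4$ and every infinite $S\subseteq\NN$,
$$
M(K,S)=\begin{cases}
K-2, & \mbox{if } \sup_j(n_{j+1}-n_j)<\infty,\\
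K-1, & \mbox{if } \sup_j(n_{j+1}-n_j)=\infty \mbox{ and } \sup_j n_{j+1}/n_j<\infty,\\
K, & \mbox{if } \sup_j n_{j+1}/n_j=\infty.
\end{cases}
$$
The same formula holds if generic measures are counted.
\end{thm}

\subsection{Outline of paper}

Section \ref{SecDef} recalls Rauzy graphs and collects some elementary facts about them. In Section \ref{SecColor} we attach to $E$ generic measures $E$ disjoint subgraphs of each large Rauzy graph. Coloring Rauzy graphs by measures and following the colors as $n$ grows is the approach of \cite{DF1}. We read the colors from initial segments of generic points, which is how Cyr and Kra \cite{CK} avoid the use of ergodicity.

Section \ref{SecNeck} contains the main step. When the growth is small, the colored subgraphs are joined in a circle by long unbranched walks, and we call this arrangement a \emph{necklace}. Lemma \ref{LemPersist} shows that a necklace with $E\geq3$ colors survives until $s(n)\geq E+2$ holds on a long interval. Theorem \ref{ThmMain} is deduced from this in Section \ref{SecProof}.

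Section \ref{SecEx} constructs minimal shifts whose growth is known at every length, and proves Theorems \ref{ThmSharp} and \ref{ThmTri}. As in the examples of \cite{CK}, periodic words are replaced one at a time by products of long powers, and each word keeps a dominant letter. For non-minimal shifts with several fixed points, a circular arrangement of runs, and the extra right special words produced by two consecutive runs, appear in \cite[Section 3]{DOP}. Our necklaces and Lemma \ref{LemCount} are counterparts of these in which the cycles may change with $n$. The proofs below are self-contained. Section \ref{SecFuture} states two questions that we leave open.

\section{Definitions}\label{SecDef}

\subsection{Special Words and Rauzy Graphs}

We write $x_{[i,j]}=x_i\cdots x_j$, and $[w]$ for the set of sequences that begin with $w$. The \emph{Rauzy graph} $\Gamma(n)$ has vertex set $\LLL(n)$ and edge set $\LLL(n+1)$, each edge being directed from its prefix to its suffix. A vertex is \emph{right special} if it has at least two outgoing edges, \emph{left special} if it has at least two incoming edges, and \emph{special} in either case. Every vertex has an outgoing edge, and
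\begin{equation}\label{EqGrowth}
s(n)=\sum_{w\in\LLL(n)}(\operatorname{outdeg}(w)-1).
\end{equation}

Walks are always directed, and the \emph{length} of a walk is its number of edges. Closed walks have positive length. A \emph{cycle} is a closed walk that repeats no vertex, and we also regard it as a subgraph. A walk of length $t$ in $\Gamma(n)$ \emph{spells} a word of length $n+t$, and each word of $\LLL(n+t)$ is spelled by exactly one walk. A closed walk, repeated forever, spells a periodic sequence.

For $n'\geq n$, taking prefixes defines a graph homomorphism $\pi:\Gamma(n')\to\Gamma(n)$. It sends left special vertices to left special vertices, and it preserves the periodic sequence spelled by a closed walk. Taking suffixes defines a second homomorphism, which sends right special vertices to right special vertices.

We call $\Omega$ \emph{chain transitive} if every $\Gamma(n)$ is strongly connected. Transitive shifts are chain transitive. In a chain transitive shift every word extends in both directions, and so occurs in a \emph{two-sided point}, meaning a bi-infinite sequence all of whose subwords lie in $\LLL$.

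\begin{lem}\label{LemLinear}
If $S(K,C)$ is syndetic, then $p(n)=O(n)$.
\end{lem}

\begin{proof}
Let $\alpha=\#\AAA$. Clearly $p(n+1)\leq\alpha p(n)$. A word has no more right extensions than its suffixes do, so \eqref{EqGrowth} gives $s(n+1)\leq\alpha s(n)$. Let $D$ bound the gaps of $S(K,C)$, and let $n<n'$ be consecutive elements of this set. Then either $p(n')\leq p(n)+DK\alpha^D$ or $p(n')\leq\alpha^D(Kn+C)$. By induction $p(n)=O(n)$ on $S(K,C)$, and hence everywhere because $p$ is non-decreasing.
\end{proof}

\subsection{The Rank of a Graph}

A graph is \emph{connected} if it is connected when directions are ignored, and subgraphs are \emph{disjoint} if they share no vertex. The \emph{rank} of a finite connected graph $H$ is
$$ \beta(H)=\#\{\mbox{edges}\}-\#\{\mbox{vertices}\}+1. $$
It is zero for a tree and positive otherwise. If $\Gamma(n)$ is connected, then $\beta(\Gamma(n))=s(n)+1$. To \emph{contract} a connected subgraph $H$ is to delete its edges and identify its vertices. This lowers the rank of the ambient graph by $\beta(H)$.

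\begin{lem}\label{LemContract}
Let $G$ be strongly connected, and let $H_1,\dots,H_E$ be disjoint connected subgraphs, $E\geq2$. Then
$$ \beta(G)-1\geq\beta(H_1)+\dots+\beta(H_E). $$
If equality holds then, after renumbering, $G$ consists of the $H_i$ and of one connecting walk from $H_i$ to $H_{i+1}$ for each $i$ modulo $E$. The interior vertices of these walks are not special and lie in no $H_j$.
\end{lem}

\begin{proof}
Contract each $H_i$. The resulting graph is strongly connected and has at least two vertices, so each vertex has an outgoing edge. Its rank is therefore at least $1$, with equality only if it is a cycle.
\end{proof}

\begin{lem}\label{LemBypass}
Suppose that a connected graph $H$ contains a cycle $Z$ and two walks with the same initial vertex and the same terminal vertex. If one walk meets $Z$ and the other does not, then $\beta(H)\geq2$.
\end{lem}

\begin{proof}
Otherwise contracting $Z$ yields a tree. A directed walk in a tree cannot backtrack, so it is determined by its endpoints. But exactly one of our two walks visits the contracted vertex.
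\end{proof}

\section{Coloring Rauzy Graphs}\label{SecColor}

\subsection{The Subgraph of a Generic Measure}

We call an invariant measure \emph{periodic} if it is carried by one periodic orbit. A generic point for any other measure is not eventually periodic. The following is in force throughout this section and the next.

\begin{assume}\label{Assume}
The shift $\Omega$ satisfies $p(n)\leq Ln$ for all $n\in\NN$, where $L\in\NN$. We fix an integer $R\geq2$, distinct measures $\mu_1,\dots,\mu_E\in\GGG(\Omega)$ with $E\geq2$, and a generic point $x^{(i)}$ for each $\mu_i$. If $\mu_i$ is periodic, then $x^{(i)}$ is chosen on its periodic orbit.
\end{assume}

A point $x$ traces an infinite walk in $\Gamma(n)$, which is at the vertex $x_{[t+1,t+n]}$ at time $t\geq0$. Any $Ln$ consecutive steps of this walk repeat a vertex, and so contain a cycle.

\begin{defn}
Let $H_i(n)$ be the connected subgraph of $\Gamma(n)$ traced by $x^{(i)}$ in its first $6RLn$ steps. Let $Z_i(n)$ be a cycle traced within the first $Ln$ steps.
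\end{defn}

It is immediate that
\begin{equation}\label{EqProject}
\pi(Z_i(n'))\subseteq H_i(n)\quad\mbox{whenever } n\leq n'\leq 6Rn.
\end{equation}
For each continuous $f$ we have
\begin{equation}\label{EqTypical}
\max_{0\leq t\leq6RLn}\left|\frac1n\sum_{j=t}^{t+n-1}f(T^jx^{(i)})-\int f\,d\mu_i\right|\longrightarrow0,
\end{equation}
because each sum is a difference of two Birkhoff sums of length $O(n)$. Thus the frequency of a fixed word $u$ in the vertices of $H_i(n)$ tends uniformly to $\mu_i([u])$.

Locally constant functions separate measures, and a real vector space is not a finite union of proper subspaces. So there is a real function $\varphi$ on $\AAA^\NN$, depending only on the first $k$ letters for some $k$, such that the numbers $\theta_i=\int\varphi\,d\mu_i$ differ pairwise by at least $4$. For a word $w$ of length at least $k$, let $h(w)$ be the average of $\varphi$ over the $|w|-k+1$ subwords of $w$ of length $k$.

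For $n\geq k$, the \emph{mean} of a closed walk in $\Gamma(n)$ is the average of $h$ over its vertices, counted with multiplicity. It equals the average of $\varphi$ along the periodic sequence spelled by the walk, and is therefore preserved by $\pi$.

\begin{defn}
A vertex $w$ has \emph{color} $i$ if $|h(w)-\theta_i|\leq1$. A closed walk has \emph{color} $i$ if its mean is within $1$ of $\theta_i$.
\end{defn}

Nothing has two colors, and a closed walk whose vertices all have color $i$ has color $i$.

\begin{lem}\label{LemColors}
There are $N\geq k$ and $c\in(0,1)$ such that for all $n\geq N$, every vertex of $H_i(n)$ has color $i$, and every walk in $\Gamma(n)$ from a vertex of one color to a vertex of another has length at least $cn$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{EqTypical}. Along a walk as in the second claim $h$ changes by at least $2$, while along one edge it changes by at most $2\|\varphi\|_\infty/(n-k+1)$.
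\end{proof}

We fix such $N$ and $c$. For $n\geq N$ the graphs $H_i(n)$ are disjoint, so Lemma \ref{LemContract} gives the following. For ergodic measures on minimal shifts, bounds of this kind go back to \cite{Bos}; see also \cite{FM,DF1}.

\begin{cor}\label{CorBasic}
If $\Omega$ is chain transitive and $n\geq N$, then
$$s(n)\geq\sum_{i=1}^E\beta(H_i(n))\geq E.$$
\end{cor}

\subsection{Colors of Rank Two}

We next show that each color must sometimes occupy more than a single cycle.

\begin{lem}\label{LemAperiodic}
Let $S=\{n_1<n_2<\cdots\}$ satisfy $n_{j+1}\leq Rn_j$ for all large $j$. If $\mu_i$ is not periodic, then $\beta(H_i(n))\geq2$ for infinitely many $n\in S$.
\end{lem}

\begin{proof}
Suppose not. After discarding finitely many terms, $\beta(H_i(n_j))=1$ and $n_{j+1}\leq Rn_j$ for all $j$. Then $Z_i(n_j)$ is the only cycle in $H_i(n_j)$. Let $q_j\leq Ln_j$ be its length. The walk that defines $H_i(n_j)$ visits this cycle during its first $Ln_j$ steps and during its last $Ln_j$ steps. It cannot leave the cycle in between, as that would raise the rank. Hence $x^{(i)}$ has period $q_j$ on the interval of positions
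$$ I_j=[Ln_j+1,\,5RLn_j]. $$

The intersection $I_j\cap I_{j+1}$ is an initial segment of $I_{j+1}$ with at least $4Ln_{j+1}\geq q_1+q_{j+1}$ elements. Any pair of positions $t,t+q_1$ in $I_{j+1}$ can be translated into it by a multiple of $q_{j+1}$. So if $x^{(i)}$ has period $q_1$ on $I_j$, then it has period $q_1$ on $I_{j+1}$. By induction it has period $q_1$ on every $I_j$, and therefore on their union. Thus $x^{(i)}$ is eventually periodic, a contradiction.
\end{proof}

The second lemma is needed only for shifts that are not minimal.

\begin{lem}\label{LemPeriodic}
Let $\Omega$ be transitive, $\mu_i$ periodic and $S$ syndetic. For infinitely many $n\in S$, the graph $\Gamma(n)$ has a connected subgraph of rank at least $2$ that contains $Z_i(n)$ and whose vertices all have color $i$.
\end{lem}

\begin{proof}
Let $D$ bound the gaps of $S$, let $q$ be the least period of $x^{(i)}$, and let $P$ be the set of its subwords. A word of $P$ of length at least $q$ extends in $P$ by exactly one letter on each side, and this letter is determined by the $q$ letters next to it. Call $r\in P$ a \emph{run with context} $(y,z)$ if $|r|\geq q$, $|y|=|z|=D$, $yrz\in\LLL$, and neither letter adjacent to $r$ in $yrz$ extends $r$ in $P$.

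There are arbitrarily long runs. Indeed, since $E\geq2$ there is a word $w\in\LLL\setminus P$. For any long $u\in P$, transitivity gives a word $wvuv'w\in\LLL$. Extend $u$ inside this word on both sides for as long as it stays in $P$. The result contains neither copy of $w$, so it is a run with some context.

Hence there are infinitely many runs with a common context $(y,z)$, the same first $q$ letters and the same last $q$ letters. Take two of them, $r$ and $r'$, with $|r|\geq q+D$ as large as we like and $|r'|\geq|r|+D$. Then $r$ is a prefix and a suffix of $r'$. Choose $n\in S$ with $|r|<n\leq|r|+D$. The walks in $\Gamma(n)$ that spell $yrz$ and $yr'z$ have the same endpoints.

The vertices of $Z_i(n)$ are the words of $P$ of length $n$, so the second walk meets $Z_i(n)$. The first does not, because each of its vertices contains a letter adjacent to $r$ together with the $q$ letters of $r$ next to that letter. By Lemma \ref{LemBypass}, the union of $Z_i(n)$ and the two walks has rank at least $2$. Each vertex of this union differs from a word of $P$ in at most $2D$ places, and so has color $i$ when $n$ is large.
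\end{proof}

\section{Necklaces}\label{SecNeck}

In this section $\Omega$ is chain transitive, $E\geq3$ and $n\geq N$. Indices are read modulo $E$.

\subsection{Beads and Threads}

The \emph{thread} of an edge of $\Gamma(n)$ is the walk obtained by extending the edge in each direction until it ends at a special vertex. It is finite because $\Gamma(n)$ is strongly connected and is not a cycle. Its interior vertices are not special, so a two-sided point that uses one of its edges must follow the entire thread. In particular, a thread spells a word of $\LLL$.

\begin{defn}\label{DefNeck}
A \emph{necklace} in $\Gamma(n)$ is a partition of the vertices into sets $V_1,\dots,V_E$, with induced subgraphs $B_1,\dots,B_E$ called \emph{beads}, such that:
\begin{itemize}
\item[(a)] exactly $E$ edges join different parts, namely one edge $e_i$ from $V_i$ to $V_{i+1}$ for each $i$;
\item[(b)] each $B_i$ contains a cycle, and every closed walk in $B_i$ has color $i$.
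\end{itemize}
We write $\sigma_i$ for the thread of $e_i$. The \emph{spacing} of the necklace is the least of the lengths of $\sigma_1,\dots,\sigma_E$.
\end{defn}

A \emph{crossing} of $B_i$ is a walk $\gamma$ in $B_i$, possibly of length zero, such that $e_{i-1}\gamma e_i$ is a walk. It is a \emph{shortcut} if $e_{i-1}\gamma e_i$ spells a word of $\LLL$ and no edge of $\gamma$ belongs to a cycle of $B_i$.

By strong connectivity every vertex of $B_i$ lies on a crossing, so $B_i$ is connected. A closed walk either lies in one bead, or else uses every $e_i$ and crosses every bead. Counting edges, with degrees taken in $\Gamma(n)$, gives
\begin{equation}\label{EqBead}
\beta(B_i)=\sum_{w\in V_i}(\operatorname{outdeg}(w)-1)=\sum_{w\in V_i}(\operatorname{indeg}(w)-1),
\qquad s(n)=\sum_{i=1}^E\beta(B_i).
\end{equation}

\begin{rmk}\label{RmkSlide}
We may arrange that each $e_i$ is the first edge of $\sigma_i$. Suppose that the initial vertex $v$ of $e_i$ is not special. Its incoming edge is not $e_{i-1}$, since otherwise $B_i$ would be the single vertex $v$ with no edges. Move $v$ to $V_{i+1}$, let its incoming edge be the new $e_i$, and repeat. Each move keeps the threads and the closed walks in each bead. It removes the last edge of each crossing of $B_i$ and adds a forced first edge to each crossing of $B_{i+1}$, and these edges lie on no cycle of a bead. So a bead with a shortcut still has one.
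\end{rmk}

\begin{lem}\label{LemCreate}
Let $H_1,\dots,H_E$ be connected subgraphs of $\Gamma(n)$, each containing a cycle, such that all vertices of $H_i$ have color $i$. Suppose that $s(n)\leq\sum_i\beta(H_i)$. Then, after renumbering the measures, $\Gamma(n)$ has a necklace of spacing at least $cn$ in which every closed walk in $B_i$ lies in $H_i$.
\end{lem}

\begin{proof}
Equality holds in Lemma \ref{LemContract}. Let $V_i$ consist of the vertices of $H_i$ and the interior vertices of the connecting walk that ends in $H_i$. Then (a) and (b) hold, and $\sigma_i$ contains the connecting walk from $H_i$ to $H_{i+1}$. That walk has length at least $cn$ by Lemma \ref{LemColors}.
\end{proof}

\subsection{From $\Gamma(n)$ to $\Gamma(n')$}

The following lemma assumes nothing about the growth between $n$ and $n'$. Primes denote objects in $\Gamma(n')$.

\begin{lem}\label{LemPersist}
Let $0<n'-n<\delta\leq n$, and suppose that $s(n)\leq E+1$ and $s(n')\leq E+1$. If $\Gamma(n)$ has a necklace of spacing at least $\delta$, then so does $\Gamma(n')$, and the new necklace can be chosen so that for each $i$:
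\begin{enumerate}
\item $Z_i(n')$ lies in $B_i'$, and $\pi$ maps every closed walk in $B_i'$ into $B_i$;
\item the word spelled by $\sigma_i$ is also spelled by a subwalk of $\sigma_i'$ of positive length;
\item if $B_i$ has a shortcut, then $B_i'$ has a shortcut and $\beta(B_i')\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=n'-n$. By Remark \ref{RmkSlide} we may assume that $e_i$ is the first edge of $\sigma_i$. Since $\sigma_i$ has more than $d$ edges, the word $e_i$ extends in exactly one way by $d$ letters on the right. In other words, $e_i$ has exactly one preimage $e_i'$ under $\pi$. The sets $V_i'=\pi^{-1}(V_i)$ therefore satisfy (a). Closed walks in $B_i'$ are mapped into $B_i$, so they have color $i$.

\smallskip
\emph{Each color stays in its bead.} By \eqref{EqProject} the closed walks $W_j=\pi(Z_j(n'))$ are pairwise disjoint, and $W_j$ has color $j$. Suppose that some $W_i$ does not lie in a bead. Then it uses all of $e_1,\dots,e_E$. For $j\neq i$ the walk $W_j$ must avoid these edges, so it lies in a bead, which is $B_j$ because of its color. Now $B_j$ contains a cycle inside $W_j$, a crossing that meets this cycle, and a crossing inside $W_i$ that does not. By Lemma \ref{LemBypass}, $\beta(B_j)\geq2$ for all $j\neq i$. Since $E\geq3$, equation \eqref{EqBead} gives
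$$ s(n)\geq2(E-1)+1>E+1, $$
a contradiction. So each $W_i$ lies in a bead, necessarily $B_i$, and $Z_i(n')$ lies in $B_i'$. This proves (b) and (i).

\smallskip
\emph{Threads lift.} Let $v_0,\dots,v_\ell$ be the vertices of $\sigma_i$, where $\ell\geq\delta$. The word spelled by $\sigma_i$ is spelled in $\Gamma(n')$ by a walk $\tau$ of length $\ell-d\geq1$ that begins with $e_i'$. The $j$th vertex of $\tau$ has prefix $v_j$ and suffix $v_{j+d}$. For $0<j<\ell-d$ neither of these is special, so the $j$th vertex is not special. Thus $\tau$ is a subwalk of $\sigma_i'$, which proves (ii).

\smallskip
\emph{Threads do not shrink.} Since $s(n')\leq E+1$, at least one of $B_i'$ and $B_{i+1}'$ has rank $1$. By \eqref{EqBead}, a bead of rank $1$ contains exactly one left special vertex and exactly one right special vertex. Both lie on its cycle, because the cycle can be entered and left. So the vertices of the bead that are off the cycle are not special.

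Suppose that $\beta(B_{i+1}')=1$. Starting with $e_i'$, the thread $\sigma_i'$ continues until it first meets the cycle of $B_{i+1}'$, and it ends there at a left special vertex. The image under $\pi$ of this part of $\sigma_i'$ begins with $e_i$ and ends at a left special vertex. As $v_1,\dots,v_{\ell-1}$ are not special, it has length at least $\ell$.

Suppose instead that $\beta(B_i')=1$. In the same way, $\sigma_i'$ begins at a right special vertex. Apply the suffix homomorphism to the part of $\sigma_i'$ from its beginning to the end of $\tau$. The image begins at a right special vertex and ends with the last edge of $\sigma_i$, so it too has length at least $\ell$. In both cases $\sigma_i'$ has length at least $\delta$.

\smallskip
\emph{Shortcuts lift.} Let $\gamma$ be a shortcut of $B_i$, and extend the word spelled by $e_{i-1}\gamma e_i$ by $d$ letters on the right within $\LLL$. The new word is spelled in $\Gamma(n')$ by a walk $e_{i-1}'\gamma'e_i'$ with $\pi(\gamma')=\gamma$. If a vertex of $\gamma'$ were on a cycle of $B_i'$, its prefix of length $n+1$ would be an edge of a closed walk in $B_i$, and hence of a cycle of $B_i$. But this prefix is either $e_i$ or an edge of $\gamma$. So $\gamma'$ meets no cycle of $B_i'$, and in particular it is a shortcut. Some other crossing meets $Z_i(n')$, so $\beta(B_i')\geq2$ by Lemma \ref{LemBypass}.
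\end{proof}

\section{Proof of Main Theorem}\label{SecProof}

We treat two situations together. The second is used only in Section \ref{SsecGeneral}.

\begin{assume}\label{Assume2}
Assumption \ref{Assume} holds with $R=2$ and $E\geq3$. Moreover, either $\Omega$ is transitive, or $\Omega$ is chain transitive and no $\mu_i$ is periodic.
\end{assume}

\subsection{Bounded Growth on a Syndetic Set}

\begin{prop}\label{PropThick}
Under Assumption \ref{Assume2}, the set $S=\{n:s(n)\leq E+1\}$ is not syndetic.
\end{prop}

\begin{proof}
Suppose that $S$ is syndetic, with gaps at most $D$. By Lemma \ref{LemAperiodic} or Lemma \ref{LemPeriodic}, there is $n_0\in S$, with $n_0\geq N$ and $cn_0\geq D+1$, for which $\Gamma(n_0)$ has a connected subgraph $H_1$ of rank at least $2$ that contains a cycle and whose vertices have color $1$. Put $H_i=Z_i(n_0)$ for $i\geq2$. Lemma \ref{LemCreate} gives a necklace in $\Gamma(n_0)$ of spacing at least $D+1$. Applying Lemma \ref{LemPersist} with $\delta=D+1$ to successive elements of $S$, we obtain a necklace in $\Gamma(n)$ for every $n\geq n_0$ in $S$.

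First let $\Omega$ be transitive. Let $w_n$ be the word spelled by the thread $\sigma_1$ in $\Gamma(n)$, and put $w=w_{n_0}$. By Lemma \ref{LemPersist}(ii) and induction, every occurrence of $w$ in a two-sided point lies at a fixed position within an occurrence of $w_n$. Since $|w_n|\to\infty$, the word $w$ has only one infinite extension on at least one side. By symmetry we take this to be the right side. Transitivity gives a word $wvw\in\LLL$, so the extension is $wvwv\cdots$. Again by transitivity, every word of $\LLL$ occurs in this sequence. Then $\Omega$ is one periodic orbit, which contradicts $E\geq3$.

Now suppose that no $\mu_i$ is periodic, and take an index $i$ with $H_i=Z_i(n_0)$. By Lemma \ref{LemPersist}(i), $\pi$ maps $Z_i(n)$ into $Z_i(n_0)$ for every $n>n_0$ in $S$. So the vertices of all these $Z_i(n)$ are subwords of one periodic sequence. By \eqref{EqTypical}, $\mu_i$ is periodic, a contradiction.
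\end{proof}

\subsection{Transitive Shifts: Main Proof}

Proposition \ref{PropThick} gives long intervals on which $p(n)-(E+1)n$ increases. This quantity decreases whenever $s(n)=E$, so we must show that the increases more than make up for the decreases.

\begin{prop}\label{PropMain}
Under Assumption \ref{Assume2}, the set $S(E+1,C)$ is not syndetic for any $C$.
\end{prop}

\begin{proof}
Let
$$ \Delta(n)=p(n)-En \quad\mbox{and}\quad F=\{n\geq4N:s(n)=E\}. $$
By Corollary \ref{CorBasic}, $\Delta$ is non-decreasing for $n\geq N$. By Proposition \ref{PropThick}, $s(n)\geq E+2$ infinitely often, so $\Delta(n)\to\infty$. If $F$ is finite, then for the same reason $p(n)-(E+1)n\to\infty$. In that case $S(E+1,C)$ differs by finitely many elements from the set in Proposition \ref{PropThick}, and we are done. So assume that $F$ is infinite.

\smallskip
\emph{Overlaps between cycles are short.} For $n\in F$, Corollary \ref{CorBasic} shows that $Z_i(n)$ is the only cycle in $H_i(n)$. Let $m(n)\geq0$ be the greatest length of a word that occurs in the periodic sequences spelled by two different cycles $Z_i(n)$ and $Z_j(n)$. By \eqref{EqProject}, a word of length $\lceil n/4\rceil$ in the sequence spelled by $Z_i(n)$ is a vertex of $H_i(\lceil n/4\rceil)$. These graphs are disjoint, so $m(n)<n/4$. We claim that there is a constant $C_1$ such that
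\begin{equation}\label{EqOverlap}
m(n)\leq\tfrac12\Delta(n)+C_1\quad\mbox{for all }n\in F.
\end{equation}
Let $n<n'$ be consecutive elements of $F$. If $n'\leq2n$, then $\pi(Z_i(n'))=Z_i(n)$ for each $i$ by \eqref{EqProject}, and so $m(n')=m(n)$. If $n'>2n$, then since $s\geq E+1$ strictly between $n$ and $n'$,
$$ \Delta(n')\geq\Delta(n)+n'-n-1\geq\Delta(N)+\frac{n'}2-1\geq\Delta(N)+2m(n')-1. $$
As $\Delta$ is non-decreasing, \eqref{EqOverlap} follows by induction.

\smallskip
\emph{A necklace with a shortcut.} Both $F$ and its complement are infinite, so there are arbitrarily large $n_0\in F$ with $n_0+1\notin F$. Fix one, let $n_1$ be the next element of $F$, and put
$$ \delta=n_0-m(n_0)>3n_0/4. $$
By Lemma \ref{LemContract}, $\Gamma(n_0)$ consists of the cycles $Z_i(n_0)$ and their connecting walks. Take the necklace built from these cycles in Lemma \ref{LemCreate}. Its threads are the connecting walks. If one of them has length $\ell<n_0$, its two endpoints share a subword of length $n_0-\ell$, and so $\ell\geq\delta$. Thus the spacing is at least $\delta$.

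The graph $\Gamma(n_0)$ has exactly $E$ right special vertices, namely the initial vertices of the $e_i$, and each has two outgoing edges. A right special word of length $n_0+1$ is an edge that ends at one of these vertices and can be followed in $\LLL$ by both outgoing edges. Since $s(n_0+1)>E$, two such edges end at the same vertex, say the initial vertex of $e_i$. One of the two is not on $Z_i(n_0)$, so it is the last edge of $\sigma_{i-1}$. Hence $\sigma_{i-1}e_i$ spells a word of $\LLL$, and $B_i$ has a shortcut.

\smallskip
\emph{A long interval of large growth.} Consider the integers $n\in[n_0,n_1]$ with $s(n)\leq E+1$, which include $n_0$ and $n_1$. If consecutive ones always differed by less than $\delta$, then repeated use of Lemma \ref{LemPersist} would give a necklace in $\Gamma(n_1)$ with a bead of rank at least $2$. By \eqref{EqBead} this contradicts $s(n_1)=E$. So there is $n$ with $n_0\leq n<n+\delta\leq n_1$ such that
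$$ s(t)\geq E+2\quad\mbox{for } n<t<n+\delta. $$
Also $s(n_0)=E$, and $s\geq E+1$ strictly between $n_0$ and $n_1$. For $n<t<n+\delta$ it follows that
\begin{align*}
p(t)-(E+1)t&=\Delta(n_0)-n_0+\sum_{j=n_0}^{t-1}\big(s(j)-E-1\big)\\
&\geq\Delta(n_0)-n_0+(t-n)-2.
\end{align*}
Let $D\in\NN$ be given. If $n_0$ is large, then $\delta>D$, and by \eqref{EqOverlap} each $t$ with $n+\delta-D\leq t<n+\delta$ satisfies
$$ p(t)-(E+1)t\geq\Delta(n_0)-m(n_0)-D-2\geq\tfrac12\Delta(n_0)-C_1-D-2>C. $$
These $D$ consecutive integers lie outside $S(E+1,C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemLinear}, $p(n)=O(n)$. If $\Omega$ had $E=K-1\geq3$ distinct generic measures, Assumption \ref{Assume2} would hold. Proposition \ref{PropMain} would then say that $S(K,C)$ is not syndetic.
\end{proof}

\subsection{General Shifts}\label{SsecGeneral}

A disjoint union of $K$ Sturmian shifts has $p(n)=Kn+K$ and $K$ nonatomic ergodic measures, so some link between the measures is needed for the bound $K-2$. It is enough that one orbit links three of them.

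\begin{thm}\label{ThmGeneral}
Let $\Omega$ be any shift for which $S(K,C)$ is syndetic. If the closure of some orbit carries three distinct nonatomic ergodic measures, then $\Omega$ has at most $K-2$ nonatomic ergodic measures. In particular, this bound holds whenever $K\geq4$ and $\Omega$ is the orbit closure of a single sequence, recurrent or not.
\end{thm}

\begin{proof}
Let $x$ be a point of the orbit, and let $Y\subseteq\Omega$ be the shift whose language consists of the words that occur infinitely often in $x$. In each Rauzy graph of $Y$, a tail of $x$ traces a walk that visits every vertex infinitely often. So $Y$ is chain transitive. A word that occurs finitely often in $x$ has measure zero for every invariant measure on the orbit closure, so $Y$ carries the three given measures.

Suppose that $\mu_1,\dots,\mu_E$ are distinct nonatomic ergodic measures on $\Omega$, including those three, with $E\geq K-1$. Number them so that $\mu_1,\dots,\mu_{E'}$ are the ones carried by $Y$. By Lemma \ref{LemLinear}, Section \ref{SecColor} applies to $\Omega$.

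For $i>E'$, the cycle $Z_i(n)$ has a right special vertex, since $x^{(i)}$ is not eventually periodic. Some word outside the language of $Y$ has positive $\mu_i$-measure, and by \eqref{EqTypical} it occurs in this vertex when $n$ is large. These $E-E'$ vertices have different colors. So \eqref{EqGrowth} gives, for large $n$,
$$ s_Y(n)\leq s_\Omega(n)-(E-E') \quad\mbox{and hence}\quad p_Y(n)\leq p_\Omega(n)-(E-E')n+O(1). $$
Since $K-(E-E')\leq E'+1$, the set $S(E'+1,C')$ of the shift $Y$ is syndetic for some $C'$. This contradicts Proposition \ref{PropMain} applied to $Y$ and its ergodic measures $\mu_1,\dots,\mu_{E'}$.
\end{proof}

\section{Minimal Shifts with Prescribed Growth}\label{SecEx}

\subsection{Replacing One Cycle}

Fix $E\geq2$ and $\AAA=\{1,\dots,E\}$. Let $G$ be a graph whose vertices and edges are words of lengths $n$ and $n+1$, each edge going from its prefix to its suffix. We call $G$ a \emph{ring of order $n$} if:
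\begin{itemize}
\item it consists of disjoint cycles $Z_1,\dots,Z_E$ and, for each $i$ modulo $E$, a walk $\sigma_i$ from a vertex $v_i$ of $Z_i$ to a vertex $u_{i+1}$ of $Z_{i+1}$, whose interior vertices are not special and lie on no $Z_j$;
\item each letter has frequency greater than $2/3$ in the periodic sequence spelled by one of the $Z_i$.
\end{itemize}
The second condition matches the letters bijectively with the cycles. The graph $G_0$ with edges $ii$ and $i(i+1)$, for $i$ modulo $E$, is a ring of order $1$.

Let $G$ be a ring of order $n$ with $g$ edges, and let $q_i$ and $\delta_i$ be the lengths of $Z_i$ and $\sigma_i$. Let $A_i$ be the set of those lengths of walks in $Z_i$ from $u_i$ to $v_i$ that are at least $q_i$. It is an infinite arithmetic progression with difference $q_i$, and $\min A_i<2q_i$. Let $\lambda>2/3$ be the frequency of the dominant letter of $Z_1$, and fix $\rho>1$ with $\lambda(\rho-1)/(\rho+1)>2/3$.

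Given $a_i\in A_i$ for $1\leq i\leq E$, put
$$ b_2=a_2 \quad\mbox{and}\quad b_i=a_i+\delta_{i-1}+a_{i-1}\mbox{ for }3\leq i\leq E. $$
We call the parameters $a_1,\dots,a_E$ \emph{admissible} if
\begin{equation}\label{EqAdm}
a_i>b_{i-1}\mbox{ for }3\leq i\leq E,\quad\mbox{and}\quad a_1>\rho\,(a_2+\dots+a_E+g).
\end{equation}
They can be chosen in the order $a_2,\dots,a_E,a_1$, each subject only to a lower bound. The intervals $(a_i,b_i]$ for $3\leq i\leq E$ are then disjoint, and they lie in $(a_2,a_1-q_1)$.

For $i\geq2$ choose also $a_i^*\in A_i$ with $a_i^*\geq a_1+q_i$. The \emph{short round} is the closed walk from $u_1$ that, for $i=1,\dots,E$ in turn, stays in $Z_i$ for $a_i$ steps and then follows $\sigma_i$. The \emph{long round} is defined in the same way, with stays of lengths $a_1,a_2^*,\dots,a_E^*$.

Let $\LLL'$ be the set of subwords of the words spelled by concatenations of rounds. It is the language of a transitive shift, whose growth we denote by $s'$. Its Rauzy graph of order $n$ is $G$, because each round uses every edge of $G$.

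\begin{lem}\label{LemCount}
For admissible parameters and $0\leq t\leq a_1$,
\begin{equation}\label{EqCount}
s'(n+t)=E+\ONE\{t>a_2\}+\sum_{i=3}^E\ONE\{a_i<t\leq b_i\}-\ONE\{t>a_1-q_1\}.
\end{equation}
\end{lem}

\begin{proof}
Identify the words of $\LLL'(n+t)$ with the subwalks of length $t$ of concatenations of rounds. Such a walk is right special when it ends at some $v_i$ and can be continued both along $Z_i$ and along $\sigma_i$. It then has exactly two extensions, so $s'(n+t)$ is the number of these walks.

For each $i$ there is one walk of length $t$ in $Z_i$ that ends at $v_i$. For $i\geq2$ it is right special, since it occurs both at the end of a stay of length $a_i^*$ and $q_i$ steps earlier. All stays in $Z_1$ have length $a_1$, so for $i=1$ it is right special exactly when $t\leq a_1-q_1$. This accounts for the first and last terms of \eqref{EqCount}.

Any other walk to $v_i$ ends with the last edge of $\sigma_{i-1}$ followed by $\ell<t$ edges of $Z_i$. If it can be continued along $\sigma_i$, then $\ell$ is the length of a stay. As $\ell<a_1$, this forces $i\geq2$ and $\ell=a_i$. The continuation along $\sigma_i$ then takes place in a short round, and a continuation along $Z_i$ must take place in a long round.

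So we cut a short round and a long round after $a_i$ steps in $Z_i$, and compare them backward from the cut. For $i\geq3$ they agree for exactly $b_i$ steps. For $i=2$ they agree for more than $a_1$ steps. Hence for $i\geq3$ there is one further right special walk when $a_i<t\leq b_i$, for $i=2$ there is one when $t>a_2$, and there are no others.
\end{proof}

\begin{lem}\label{LemNext}
The Rauzy graph $G'$ of $\LLL'$ of order $n+a_1$ is a ring. Its cycles, in circular order, are $Z_2',\dots,Z_E',W$, where $Z_i'$ has length $q_i$ and spells the same periodic sequence as $Z_i$, and $W$ spells the same periodic sequence as the short round.
\end{lem}

\begin{proof}
View the vertices of $G'$ as walks of length $a_1$ in $G$. For $i\geq2$, a stay of length $a_i^*$ contains every walk of length $a_1+1$ in $Z_i$, and these walks are the edges of a cycle $Z_i'$ of length $q_i$. The repeated short round traces a strongly connected subgraph $W$ of $G'$. By \eqref{EqAdm} every vertex of $W$ is a walk that meets $Z_1$, so $W,Z_2',\dots,Z_E'$ are disjoint.

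By \eqref{EqCount}, $\beta(G')-1=E$. Lemma \ref{LemContract} now shows that $\beta(W)=1$, so that $W$ is a cycle, and that $G'$ consists of these $E$ cycles joined in a circle. For $2\leq i<E$, the part of the long round that lies in $Z_i$, $\sigma_i$ and $Z_{i+1}$ gives a walk from $Z_i'$ to $Z_{i+1}'$ that meets none of the other $E-2$ cycles. This determines the circular order.

Finally, by \eqref{EqAdm} the dominant letter of $Z_1$ has frequency at least
$$ \frac{\lambda(a_1-q_1)}{a_1+a_2+\dots+a_E+g}\geq\lambda\,\frac{\rho-1}{\rho+1}>\frac23 $$
in the sequence spelled by $W$.
\end{proof}

\subsection{Passing to the Limit}

Start with $G_0$. Given $G_k$, choose admissible parameters, let $\LLL_k$ be the resulting language, and let $G_{k+1}$ be the ring of Lemma \ref{LemNext}. Number its cycles $1,\dots,E$ in the order listed there. Let $N_k$ be the order of $G_k$.

The words of length $N_{k+1}+1$ in both $\LLL_k$ and $\LLL_{k+1}$ are the edges of $G_{k+1}$, so these two languages agree up to that length. The words that lie in $\LLL_k$ for all large $k$ therefore form the language $\LLL$ of a shift $\Omega$. We have $\Gamma(N_k)=G_k$, and the growth of $\Omega$ on $[N_k,N_{k+1}]$ is given by \eqref{EqCount}.

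\begin{prop}\label{PropEx}
For any admissible choices, $\Omega$ is minimal, $E\leq s(n)\leq E+2$ for all $n\in\NN$, and $\#\EEE(\Omega)=\#\GGG(\Omega)=E$.
\end{prop}

\begin{proof}
The bounds on $s(n)$ follow from \eqref{EqCount}.

Let $w\in\LLL$ and choose $k$ with $N_k\geq|w|$. For $j\geq k$ the short round of $G_j$ uses every edge, so its periodic sequence contains $w$. After $E$ steps all of the cycles have been replaced. So in $G_{k+E}$, any $q_i$ consecutive steps in any $Z_i$ spell a word that contains $w$. Every stay in $Z_i$ has length at least $q_i$, so every subwalk of length $a_1>g$ of a concatenation of rounds includes such steps for some $i$. Hence $w$ occurs in every word of $\LLL(N_{k+E+1})$, and $\Omega$ is minimal.

Fix a letter $a$. For each $k$, one cycle of $G_k$ gives a periodic measure on $\AAA^\NN$ for which $[a]$ has measure greater than $2/3$, and which vanishes on words of length at most $N_k$ outside $\LLL$. A weak limit of these measures is an invariant measure on $\Omega$. By the ergodic decomposition, some $\mu\in\EEE(\Omega)$ has $\mu([a])\geq2/3$. Different letters give different measures, so $\#\EEE(\Omega)\geq E$. On the other hand $s(N_k)=E$ for all $k$, so $\#\GGG(\Omega)\leq E$ by Corollary \ref{CorBasic}.
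\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
For (i), apply Proposition \ref{PropEx} with $E=K-2$, and note that $p(1)=E$.

For (ii), let $E=K-1\geq3$. The set $J=\NN\setminus S$ contains arbitrarily long intervals. Given a ring of order $n$, take $a_2=\min A_2$. For $i=3,\dots,E$ in turn, choose $a_i\in A_i$ with $a_i>b_{i-1}$ and
$$ (n+a_i,\,n+b_i]\subseteq J, $$
where intervals consist of integers. This is possible because $b_i-a_i$ has already been fixed and $A_i$ is an arithmetic progression. In the same way, choose $a_1\in A_1$ satisfying \eqref{EqAdm} and
$$ (n+a_1-q_1,\,n+a_1+2q_3]\subseteq J. $$

By \eqref{EqCount}, $s(n+t)=K$ unless $t\leq a_2$, or $a_i<t\leq b_i$ for some $i\geq3$, or $t>a_1-q_1$. In the last two cases $n+t\in J$. The second cycle of the next ring has length $q_3$, so the next value of $a_2$ is less than $2q_3$. Thus the first case also falls in $J$ at every step except the first. At the first step it gives $s(1)=s(2)=K-1$. Together with Proposition \ref{PropEx}, this proves (ii).

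For (iii), let $J$ be a union of intervals of lengths $1,2,3,\dots$, placed so sparsely that $\#(J\cap[1,n])\leq f(n)/2$ for all large $n$. The shift given by (ii) for $S=\NN\setminus J$ satisfies $|p(n)-Kn|\leq f(n)/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTri}]
We prove the upper bounds for generic measures and the lower bounds for ergodic measures.

Let $\Omega$ be minimal, with $p(n)=O(n)$ and $s(n)\leq K$ on $S$, and suppose that it has $E\geq2$ distinct generic measures. None of them is periodic. Corollary \ref{CorBasic} gives $E\leq K$. If $n_{j+1}/n_j\leq R$ for all $j$, then Lemma \ref{LemAperiodic} and Corollary \ref{CorBasic} give $s(n)\geq E+1$ for some $n\in S$, so $E\leq K-1$. If $S$ is syndetic, then $E\leq K-2$ by Theorem \ref{ThmMain}.

The lower bounds in the first two cases are given by the shifts constructed for Theorem \ref{ThmSharp}(i) and (ii); recall that the latter has $s(1)=s(2)=K-1$. In the third case let $E=K$. Given a ring of order $n$ and an integer $m\geq n$, let $a_2$ be the least element of $A_2$ with $a_2\geq m$, and take $a_3,\dots,a_E,a_1$ as small as \eqref{EqAdm} allows. Then $n+a_1\leq\kappa m$, where $\kappa$ depends on the ring but not on $m$. We may choose $m=n_j\in S$ with $n_{j+1}>\kappa n_j$. By \eqref{EqCount}, the growth equals $K$ on $[n,n+a_2]$, while $(n+a_2,n+a_1]$ lies strictly between $n_j$ and $n_{j+1}$. Making this choice at every step yields a minimal shift of linear complexity with $K$ ergodic measures and growth equal to $K$ on $S$.
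\end{proof}

\begin{rmk}
For $K=2$ and $K=3$, Theorem \ref{ThmTri} holds with $K-1$ in place of $K-2$ in the first case. The proofs of the upper bounds $K$ and $K-1$, and of the lower bound $K$, apply unchanged. The value $K-1$ is attained for $K=2$ by a Sturmian shift, and for $K=3$ by Proposition \ref{PropEx} with $E=2$, where \eqref{EqCount} gives $s(n)\leq3$ for all $n$.
\end{rmk}

\section{Further Work}\label{SecFuture}

The hypothesis $p(n)=O(n)$ in the definition of $M(K,S)$ is automatic when $S$ is syndetic, by Lemma \ref{LemLinear}. For other sets $S$ we have not determined the maximum when this hypothesis is dropped.

It would also be interesting to replace the bound $K$ on a set $S$ by an arbitrary bounded function, and to find the largest number of ergodic measures of a minimal shift whose growth stays below that function. The proof of Proposition \ref{PropMain} suggests that the answer depends on the lengths of the intervals on which the function is large, compared with the preceding values of $n$ at which it is smallest.

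\end{document}
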